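\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\CC{{\mathcal C}}
\newcommand\DD{{\mathcal D}}
\newcommand\FF{{\mathcal F}}
\newcommand\HH{{\mathcal H}}
\newcommand\PP{{\mathcal P}}
\newcommand\CCC{{\mathbb C}}
\newcommand\QQQ{{\mathbb Q}}
\newcommand\RRR{{\mathbb R}}
\newcommand\TTT{{\mathbb T}}
\newcommand\ZZZ{{\mathbb Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newenvironment{itemizz}{\begin{itemize}\setlength{\itemsep}{-1mm}}{\end{itemize}}
\newenvironment{proof}{\textbf{Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\title{Limits of Powers in Compact Groups:\\
A Short Proof of a Theorem of Hart and Kunen}
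\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an infinite compact group $X$, consider the elements $x$ such that
$x^{k!+1}\to 1$ as $k$ runs through some set of density $1$.
Hart and Kunen proved that these elements form a Haar nullset, and that,
unless $X$ is totally disconnected, no single increasing sequence of
exponents sends them all to $1$ in the limit.
We give a short proof, valid for all compact groups, which uses no Lie
theory. The set is null because the mean trace of the
$n^{\mathrm{th}}$ power, in any representation, is an integer.
The second assertion comes from one nested sequence of real intervals.
\end{abstract}

\section{Introduction}
\label{sec-intro}

This note gives a simpler proof of the main theorem of Hart and Kunen
\cite{HK}, which settled a problem of Barbieri, Dikranjan, Milan, and
Weber \cite{BDMW}. Topological groups are taken to be Hausdorff, and
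$\TTT$ is the unit circle in $\CCC$. We keep the notation of \cite{HK}:

\begin{definition}
For a topological group $X$, an infinite $B\subseteq\omega$, and a filter
$\FF$ of infinite subsets of $\omega$, put
\[
\CC^X_B=\{x\in X:\langle x^n:n\in B\rangle\to 1\},
\qquad
\DD^X_\FF=\bigcup_{B\in\FF}\CC^X_B .
\]
\end{definition}

Each $\CC^\TTT_B$ is a null subgroup of $\TTT$ \cite{BDMW,CTW}.
Under Martin's Axiom, some null subgroup lies in none of them \cite{BDMW},
and the problem was to find such a subgroup in ZFC. It is supplied by the
case $X=\TTT$ of the following result (\cite{HK}, Theorem~1.6).

\begin{theorem}[Hart and Kunen]
\label{thm-main}
Put $a_k=k!+1$. The sets $\{a_k:k\in D\}$, for $D\subseteq\omega$ of
asymptotic density $1$, generate a filter $\FF$ with these properties:
\begin{itemizz}
\item[1.] $\FF$ is Borel in $\PP(\omega)\cong 2^\omega$.
\item[2.] For every infinite compact group $X$:
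\begin{itemizz}
\item[a.] $\DD^X_\FF$ has Haar measure $0$.
\item[b.] Unless $X$ is totally disconnected,
$\DD^X_\FF\not\subseteq\CC^X_B$ for every infinite $B\subseteq\omega$.
\end{itemizz}
\end{itemizz}
\end{theorem}

In \cite{HK}, (2a) is first proved for $\TTT$, using Hadamard sets in the
Bohr topology, the measurability of analytic sets, and the Steinhaus--Weil
Theorem. A transfer theorem for analytic filters then carries it to abelian
groups, to connected Lie groups (through maximal tori and the Weyl
Integration Formula), and to the remaining cases. The sequel \cite{HK2}
has a quick argument for $\TTT$, and for sequences of characters of any
compact abelian group, based on orthogonality. That argument does not apply
to the powers of a representation, which need not be orthogonal; see
Example~\ref{ex-O2}. Later work on ``statistically characterized''
subgroups, such as \cite{DDB,FKLT,ZTZ}, also deals with abelian groups,
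and we know of no earlier proof of the whole theorem besides the original.

In Section~\ref{sec-null}, we replace orthogonality by integrality.
One Hilbert space argument then proves (2a) for all $X$ at once, without
passing through the circle and without a division into cases.
(The transfer theorem, \cite{HK} Theorem~3.3, is thereby avoided, not
reproved.) In Section~\ref{sec-lim}, we prove (2b). There the plan is that
of \cite{HK}, but the reduction to the solenoid $\widehat\QQQ$ becomes the
extension of one homomorphism, and the approximation in $\widehat\QQQ$
becomes the choice of one real number.

A \emph{representation} of $X$ will mean a continuous homomorphism from $X$
into a unitary group $U(d)$, with $d$ finite, and $\lambda$ is the Haar
probability measure on $X$. Apart from the existence of $\lambda$, we
quote two theorems on compact groups; see \cite{FOL}, Chapters 4 and~5.
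\begin{itemizz}
\item \emph{Peter--Weyl}: The representations of a compact group separate
its points.
\item \emph{Pontryagin}: If $Y$ is compact abelian and $\widehat Y$ is its
group of continuous characters, then evaluation is a topological
isomorphism from $Y$ onto the group $\Hom(\widehat Y,\TTT)$ of all
homomorphisms, with the topology of pointwise convergence.
\end{itemizz}

From now on, $a_k$ and $\FF$ are as in the theorem. Part (1) only requires
unwinding the definition:

\begin{proofof}{Theorem \ref{thm-main}(1)}
The sets of density $1$ form a filter, so $W\in\FF$ iff
$\frac1N|\{k<N:a_k\in W\}|\to1$. For each $N$, this quotient is a
continuous function of $W$.
\end{proofof}

\section{Nullsets}
\label{sec-null}

Fix a compact group $X$ and a representation $\rho:X\to U(d)$.
For a matrix $M$, write $|M|^2=\tr(MM^*)$. Let $\HH$ be the Hilbert space of
square integrable functions from $X$ to the complex $d\times d$ matrices,
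with inner product
\[
(f,g)=\int_X\tr\big(f(x)g(x)^*\big)\,d\lambda(x).
\]
Products and powers of functions are taken pointwise, so
$f\mapsto\rho f$ is a unitary operator on $\HH$. We write $I$ both for the
identity matrix and for the constant function with that value.

\begin{definition}
$f\in\HH$ is \emph{integral} iff $(\rho^nf,f)\in\ZZZ$ for all $n\in\ZZZ$.
\end{definition}

In particular, $\|f\|^2$ is then a non-negative integer. The next lemma is
a classical fact of character theory (the integrality of the higher
Frobenius--Schur indicators).

\begin{lemma}
\label{lemma-integral}
$I$ is integral.
\end{lemma}
\begin{proof}
We must show that $\int\tr(\rho^n)\,d\lambda\in\ZZZ$; taking complex
conjugates, we may assume $n\ge0$. The power sum $z_1^n+\dots+z_d^n$ is a
polynomial with integer coefficients in the elementary symmetric functions.
At the eigenvalues of $\rho(x)$, these functions are the traces of the
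exterior powers $\Lambda^i\rho(x)$. Since traces multiply under tensor
products, $\tr(\rho^n)$ is a $\ZZZ$-linear combination of functions
$\tr\sigma$, where $\sigma$ is a representation. By the invariance of
$\lambda$, each matrix $\int\sigma\,d\lambda$ is idempotent, so its trace
is an integer.
\end{proof}

The main step is:

\begin{lemma}
\label{lemma-null}
Let $E\subseteq X$ be a Borel set such that $\rho(x)$ has infinite order
for all $x\in E$. If $\int_E|\rho^{n_j}-I|^2\,d\lambda\to0$ for some
integers $n_0<n_1<\cdots$, then $\lambda(E)=0$.
\end{lemma}
\begin{proof}
Among the integral functions which equal $I$ almost everywhere on $E$,
choose $f$ with the integer $\|f\|^2$ least; there are such functions by
Lemma~\ref{lemma-integral}. The functions $f_j=\rho^{n_j}f$ all have norm
$\|f\|$, so, passing to a subsequence, we may assume that they converge
weakly to some $h\in\HH$. Their restrictions to $E$ converge to $I$ in
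norm, so $h=I$ almost everywhere on $E$. Also, $h$ is integral, because
\[
(\rho^nh,h)=\lim_i\lim_j\,(\rho^nf_i,f_j)
=\lim_i\lim_j\,(\rho^{\,n+n_i-n_j}f,f)
\]
and $\ZZZ$ is closed. Hence $\|h\|\ge\|f\|$ by the choice of $f$. But weak
convergence gives $\|f_j-h\|^2\to\|f\|^2-\|h\|^2$, so $f_j\to h$ in norm.
Therefore the integers
\[
\|f_{j+1}-f_j\|^2=2\|f\|^2-2(\rho^{\,n_{j+1}-n_j}f,f)
\]
tend to $0$, and $f_{j+1}=f_j$ for some $j$. Thus
$\rho(x)^{n_{j+1}-n_j}=I$ for almost every $x\in E$. By hypothesis this
holds for no $x\in E$, so $\lambda(E)=0$.
\end{proof}

Playing a minimal norm against weak limits is a device from the theory of
idempotent measures; we adapt it from the proof of Cohen's theorem by
It\^o and Amemiya \cite{IA}. Indeed, the integers $(\rho^nf,f)$ are the
Fourier coefficients of a measure on $\TTT$, and the study of such measures
goes back to Helson \cite{HEL}. For precise information on the
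eigenvalues of high powers in compact Lie groups, see Rains \cite{RAI}.

\begin{proofof}{Theorem \ref{thm-main}(2a)}
Given a representation $\rho$, let $E$ be the set of
$x\in X\setminus\ker\rho$ such that
\[
\lim_{N\to\infty}\frac1N\sum_{k<N}|\rho(x)^{a_k}-I|^2=0 . \tag{$*$}
\]
The summands are continuous, so $E$ is Borel. They are bounded by $4d$, so
$(*)$ holds whenever they tend to $0$ along a set of density $1$. Hence
$\DD^X_\FF\subseteq E\cup\ker\rho$.

For $x\in E$, the matrix $\rho(x)$ has infinite order; otherwise
$\rho(x)^{k!+1}=\rho(x)\ne I$ for all large $k$, contrary to $(*)$.
By dominated convergence, we may integrate $(*)$ over $E$, and this gives
$\liminf_k\int_E|\rho^{a_k}-I|^2\,d\lambda=0$. So $\lambda(E)=0$ by
Lemma~\ref{lemma-null}, and $\DD^X_\FF$ has outer measure at most
$\lambda(\ker\rho)$.

Finally, for any $m\ge 2$, pick $m$ distinct points of $X$. Forming a
direct sum, we get from Peter--Weyl one $\rho$ which separates them all.
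Then $\ker\rho$ has at least $m$ cosets, so $\lambda(\ker\rho)\le1/m$.
\end{proofof}

Ces\`aro means are used in a similar way for abelian groups in
\cite{HK2}, \S2, and in \cite{ZTZ}, Theorem~4.1.

\section{Limits}
\label{sec-lim}

Write $e(u)=e^{2\pi iu}$. The point witnessing (2b) will be built from a
homomorphism $q$ and a real number $t$, which the next two lemmas provide.
They take the place of Lemmas 3.16 and 3.18 of \cite{HK}.

\begin{lemma}
\label{lemma-q}
A compact group $X$ which is not totally disconnected has a closed abelian
subgroup $Y$ with a character $\chi\in\widehat Y$ and a homomorphism
$q:\widehat Y\to(\QQQ,+)$ such that $q(\chi)=1$.
\end{lemma}
\begin{proof}
By Peter--Weyl, some representation $\rho:X\to U(d)$ is non-trivial on the
identity component of $X$. Only $I$ has trace $d$ in $U(d)$, so $\tr\rho$
is non-constant on this connected set, and hence takes uncountably many
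values. There are only countably many sums of $d$ roots of unity, so some
$\rho(y)$ has an eigenvalue of infinite order. The group
$Y=\overline{\langle y\rangle}$ acts on a corresponding eigenvector by a
character $\chi$ of infinite order. Since $\QQQ$ is divisible, the
homomorphism $\chi^n\mapsto n$ extends to $q:\widehat Y\to\QQQ$.
\end{proof}

\begin{lemma}
\label{lemma-t}
For $k\in\omega$, let $s_k$ be real numbers and let $n_k$ be positive
integers with $n_{k+1}/n_k\to\infty$. Then there is a $t\in\RRR$ such that
$e\big(r(n_kt-s_k)\big)\to1$ for every $r\in\QQQ$.
\end{lemma}
\begin{proof}
Dropping finitely many terms, assume that always $n_{k+1}/n_k\ge4$.
Let $m_0=1$, let $m_{k+1}$ be the largest factorial not exceeding
$\sqrt{n_{k+1}/n_k}$, and let $\varepsilon_k=2m_{k+1}n_k/n_{k+1}$. Then
$m_k\to\infty$, $\varepsilon_k\le1$, and $\varepsilon_k\to0$.
Starting with $p_0=0$, we choose $p_k\in m_k\ZZZ$ so that the compact
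intervals
\[
J_k=\{t\in\RRR: p_k\le n_kt-s_k\le p_k+\varepsilon_k\}
\]
are nested. As $t$ runs through $J_k$, the number $n_{k+1}t-s_{k+1}$ runs
through an interval of length $2m_{k+1}$. Let $p_{k+1}$ be a multiple of
$m_{k+1}$ in its left half; then $J_{k+1}\subseteq J_k$, because
$\varepsilon_{k+1}\le 1\le m_{k+1}$.

Take $t\in\bigcap_kJ_k$. If $r\in\QQQ$, then $r(n_kt-s_k)$ is within
$|r|\varepsilon_k$ of $rp_k$, which is an integer for large $k$, since the
$m_k$ are factorials tending to infinity.
\end{proof}

For $r=1$ alone, this is a familiar interpolation property of rapidly
growing sequences; see, for example, \cite{FKLT}, \S2.2. To apply it, we
alter $\langle a_k:k\in\omega\rangle$ on a set of density $0$, as is done
in \cite{HK2}, \S4.

\begin{proofof}{Theorem \ref{thm-main}(2b)}
Let $B\subseteq\omega$ be infinite, and put $b_k=\sqrt{a_ka_{k+1}}$.
The intervals $[b_{k-1},b_k]$, for $k\ge1$, cover $[2,\infty)$, so
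infinitely many of them meet $B$. From their indices, select an infinite
set $K$ of density $0$ with no two consecutive members. Choose
$n_k\in B\cap[b_{k-1},b_k]$ for $k\in K$, and let $n_k=a_k$ for
$k\notin K$. For every $k$, either $n_k=a_k$ and $n_{k+1}\ge b_k$, or
$n_k\le b_k$ and $n_{k+1}=a_{k+1}$. In both cases,
\[
n_{k+1}/n_k\ge\sqrt{a_{k+1}/a_k}\to\infty .
\]
Obtain $t$ from Lemma~\ref{lemma-t}, with $s_k=1/2$ for $k\in K$ and
$s_k=0$ for $k\notin K$. Obtain $Y,\chi,q$ from Lemma~\ref{lemma-q}.
By Pontryagin duality, there is an $x\in Y$ with
\[
\psi(x)=e\big(q(\psi)\,t\big)\qquad\text{for all }\psi\in\widehat Y .
\]
As $k\to\infty$ outside $K$, we have
$\psi(x^{a_k})=e(q(\psi)n_kt)\to1$ for every $\psi$, so $x^{a_k}\to1$.
Thus $x\in\DD^X_\FF$. As $k\to\infty$ inside $K$, the $n_k$ tend to
infinity in $B$, while $\chi(x^{n_k})=e(n_kt)\to-1$. Thus
$x\notin\CC^X_B$.
\end{proofof}

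\section{Examples}
\label{sec-ex}

The proof of the theorem is complete; we add two examples to explain its
form. The first uses the group $O(2)$, which plays a similar role in
\cite{HK}, \S3.

\begin{example}
\label{ex-O2}
The powers of a faithful irreducible representation of an infinite compact
group need not be orthogonal in $\HH$, and Lemma~\ref{lemma-null} can fail
for such a representation if the hypothesis on orders is omitted.
\end{example}
\begin{proof}
Let $\rho$ be the inclusion of $O(2)$ in $U(2)$, and let $E$ be the set of
reflections, so $\lambda(E)=1/2$. For even $n\ne0$, we have $\rho^n=I$ on
$E$, while $\tr(\rho^n)$ has integral $0$ over the rotations. So
$(\rho^n,I)=1$ and $\int_E|\rho^n-I|^2\,d\lambda=0$.
\end{proof}

The second shows why Lemma~\ref{lemma-t} has to treat all rational $r$.

\begin{example}
With $x$ defined by $\psi(x)=e(q(\psi)t)$, it can happen that
$e(a_kt)=1$ for all $k$ and yet $x\notin\DD^Y_\FF$.
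\end{example}
\begin{proof}
Let $Y$ be the dual of the discrete group $\QQQ$, let
$q:\widehat Y\to\QQQ$ be the natural isomorphism, and let $t=1$.
If $q(\psi)=1/2$, then $\psi(x^{a_k})=-1$ for all $k\ge2$.
\end{proof}

\end{document}
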